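\documentclass[preprint,10pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\journal{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fx}{\mathfrak{x}}
\newcommand{\Fz}{\mathfrak{z}}

\begin{document}
\begin{frontmatter}
\title{Maximal Lax Distributive Laws: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a small quantaloid $\CQ$ and a monad $\bbT$, Tholen showed that every topological theory is induced by a largest monotone lax distributive law of $\bbT$ over the discrete presheaf monad of $\CQ$, given by an explicit formula. We prove this theorem in full generality in a few lines, by showing that the axioms admit exactly one topological theory. It follows that the Galois correspondence stated as a corollary of the theorem is false, and we show that no other choice of axioms restores it. A non-degenerate form of the theorem does hold: if the structure induced by a law satisfies the Eilenberg-Moore multiplication law, then a Kantorovich-type formula gives the largest law inducing it.
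\end{abstract}
\end{frontmatter}

\section{Introduction}

Beck's {\em distributive laws} \cite{Beck} describe the extensions of one monad to the Kleisli category of another. Their lax versions enter topology through Barr's description of topological spaces by ultrafilter convergence \cite{Barr} and Lawvere's description of metric spaces as enriched categories \cite{Lawvere}. The common framework of {\em Monoidal Topology} \cite{MonTop} rests on a lax extension of a monad $\bbT$ to relations with values in a quantale $\sf V$, that is, on a monotone lax distributive law of $\bbT$ over the $\sf V$-power set monad. Hofmann \cite{Hofmann} showed how to generate such extensions from a single map $T{\sf V}\to{\sf V}$, and the extensions arising in this way were characterized in \cite{ClementinoTholen}.

In \cite{Tholen}, Tholen replaced $\sf V$ by a small quantaloid $\CQ$, with discrete presheaf monad $\sP$. Every law $\lam:T\sP\to\sP T$ then induces a map $\xi^\lam:T\sP\CQ_0\to\sP\CQ_0$. The main theorem of that paper (Theorem 5.5) goes in the opposite direction: from a map $\xi$ satisfying the axioms of a {\em topological theory} it constructs a law $\lam^\xi$, the largest one inducing $\xi$. Its proof, the only one we know of, derives the six axioms of a law one at a time from those of a theory, and then establishes maximality by a further calculation.

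In Section 3 we prove the same statement without any of these calculations. Evaluating one axiom at one element shows that a topological theory takes only top values (Proposition \ref{top}). The same is then true of $\lam^\xi$, so that all required inequalities hold at once (Theorem \ref{main}).

The proof is short because the notion is degenerate, and this affects the consequences drawn in \cite{Tholen}. Corollary 5.7 there asserts that $\lam\mapsto\xi^\lam$ and $\xi\mapsto\lam^\xi$ form an adjunction between all laws and all theories. {\em This assertion is false}, already for the identity monad and the two-element chain, and so is the comparison with Hofmann's theories in Theorem 8.2 of \cite{Tholen}. In Section 4 we prove the part of the corollary that is true, give the counterexample, and show that changing the definition of a theory cannot help.

Section 5, which is not needed for the main proof, supplies largest laws in non-degenerate situations. The construction used there is not new. It is the {\em Kantorovich extension} of Wild and Schr\"oder \cite{WildSchroder}, treated for $\Set$-functors and commutative quantales by Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW}. The idea of lifting a monad by testing against maps into an algebra is that of the {\em codensity lifting} of Katsumata, Sato and Uustalu \cite{KSU}. We only adapt these ideas to lax distributive laws over a quantaloid.

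Definitions and numbered statements are quoted from the arXiv version of \cite{Tholen}, and we make no claim about the wording of the journal version. No result of \cite{Tholen} is assumed in our proofs.

\section{The discrete presheaf monad and lax distributive laws}

Let $\CQ$ be a small {\em quantaloid}, {\em i.e.}, a small category whose hom-sets are complete lattices and whose composition preserves suprema in each variable. Let $\CQ_0$ be its set of objects. We work in $\Set/\CQ_0$, so every set $X$ comes with an {\em array} map $x\mapsto|x|\in\CQ_0$, and all maps preserve arrays. The array map of $\CQ_0$ is the identity.

A {\em presheaf} on $X$ with array $u$ is a family $\sigma=(\sigma_x:|x|\to u)_{x\in X}$ of $\CQ$-morphisms, and $\sP X$ is the set of all presheaves on $X$. Those with array $u$ form a complete lattice under the componentwise order, with top element $\top_u$. Maps into $\sP X$ are ordered pointwise. A map $f:X\to Y$ gives monotone maps $f_!:\sP X\to\sP Y$ and $f^!:\sP Y\to\sP X$ with $f_!\dashv f^!$, namely
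$$(f_!\sigma)_y=\bigvee_{fx=y}\sigma_x,\qquad(f^!\tau)_x=\tau_{fx}.$$
The {\em discrete presheaf monad} $(\sP,\sfs,\sy)$ has $\sP f=f_!$. The presheaf $\sy_X(x)$ has component $1_{|x|}$ at $x$ and $\bot$ elsewhere, and $(\sfs_X\Sigma)_x=\bigvee_{\sigma\in\sP X}\Sigma_\sigma\circ\sigma_x$. Hence, for $p:X\to\sP Y$ and $\sigma\in\sP X$,
\begin{equation}\label{kleisli}
(\sfs_Y\cdot p_!(\sigma))_y=\bigvee_{x\in X}\sigma_x\circ(px)_y.
\end{equation}
We write $\top$ for the largest map $Z\to\sP X$, given by $z\mapsto\top_{|z|}$, whatever $Z$ and $X$ may be. Clearly
\begin{equation}\label{toprules}
\top\cdot h=\top\quad\text{and}\quad f^!\cdot\top=\top.
\end{equation}

Throughout, $\bbT=(T,m,e)$ is a monad on $\Set$ and $\zeta:T\CQ_0\to\CQ_0$ is a $\bbT$-algebra structure. If $X$ has array map $a$, we give $TX$ the array map $\zeta\cdot Ta$. By the algebra laws, $e_X$ and $m_X$ preserve arrays, so $\bbT$ becomes a monad on $\Set/\CQ_0$. As $\zeta$ is surjective, $\zeta_!\cdot\zeta^!=1$.

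\begin{defn}
A {\em monotone lax distributive law}, or simply a {\em law}, is a family of maps $\lam_X:T\sP X\to\sP TX$ such that, for all $f:X\to Y$ and all $g\leq g':Z\to\sP X$,
\begin{center}
\begin{tabular}{llr}
(a)&$(Tf)_!\cdot\lam_X\leq\lam_Y\cdot T(f_!)$&(lax naturality);\\
(b)&$\sy_{TX}\leq\lam_X\cdot T\sy_X$&(lax $\sP$-unit law);\\
(c)&$\sfs_{TX}\cdot(\lam_X)_!\cdot\lam_{\sP X}\leq\lam_X\cdot T\sfs_X$&(lax $\sP$-multiplication law);\\
(d)&$(e_X)_!\leq\lam_X\cdot e_{\sP X}$&(lax $\bbT$-unit law);\\
(e)&$(m_X)_!\cdot\lam_{TX}\cdot T\lam_X\leq\lam_X\cdot m_{\sP X}$&(lax $\bbT$-multiplication law);\\
(f)&$\lam_X\cdot Tg\leq\lam_X\cdot Tg'$&(monotonicity).
\end{tabular}
\end{center}
Laws are ordered componentwise. The map {\em induced} by $\lam$ is $\xi^\lam:=\zeta_!\cdot\lam_{\CQ_0}:T\sP\CQ_0\to\sP\CQ_0$.
\end{defn}

\section{Topological theories and their maximal laws}

Let $t$ be the array map of $\sP\CQ_0$. The following is Definition 5.4 of \cite{Tholen}.

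\begin{defn}\label{theory}
A {\em topological theory} is a map $\xi:T\sP\CQ_0\to\sP\CQ_0$ such that
\begin{itemize}
\item[0.] $\xi$ preserves arrays, that is, $t\cdot\xi=\zeta\cdot Tt$;
\item[1.] $1_{\sP\CQ_0}\leq\xi\cdot e_{\sP\CQ_0}$ and $\xi\cdot T\xi\leq\xi\cdot m_{\sP\CQ_0}$;
\item[2.] $\sy_{\CQ_0}\cdot\zeta\leq\xi\cdot T\sy_{\CQ_0}$ and $\sfs_{\CQ_0}\cdot\theta\leq\xi\cdot T\sfs_{\CQ_0}$, where $\theta=\xi_!\cdot(\zeta\cdot Tt)^!\cdot\xi\cdot T(t_!)$;
\item[3.] $\xi\cdot Tg\leq\xi\cdot Tg'$ whenever $g\leq g':Z\to\sP\CQ_0$.
\end{itemize}
\end{defn}

\begin{prop}\label{top}
If $\xi$ satisfies conditions {\rm 0} and {\rm 2} and the first inequality of condition {\rm 1}, then $\xi=\top$.
\end{prop}

\begin{proof}
Let $\Fa\in T\sP\CQ_0$ have array $u$, and put $\Fz:=T\sy_{\sP\CQ_0}(\Fa)$ and $\omega:=\xi\cdot T(t_!)(\Fz)$. Since $t_!\cdot\sy_{\sP\CQ_0}=\sy_{\CQ_0}\cdot t$, the first inequality of condition 2 gives
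$$\omega=\xi\cdot T\sy_{\CQ_0}\cdot Tt(\Fa)\geq\sy_{\CQ_0}\cdot\zeta\cdot Tt(\Fa)=\sy_{\CQ_0}(u),$$
so that $\omega_u\geq1_u$. Since $T\sfs_{\CQ_0}(\Fz)=\Fa$, the second inequality of condition 2 at $\Fz$ says, by \eqref{kleisli}, that
$$\omega_{|\Fb|}\circ(\xi\Fb)_r\leq(\xi\Fa)_r\qquad\text{for all }\Fb\in T\sP\CQ_0,\ r\in\CQ_0.$$
Take $\Fb=e_{\sP\CQ_0}(\top_u)$. Then $|\Fb|=u$, and $\xi\Fb=\top_u$ by condition 1. Hence $\xi\Fa=\top_u$.
\end{proof}

\begin{thm}[Theorem 5.5 of \cite{Tholen}]\label{main}
Let $\xi$ be a topological theory. For a set $X$ with array map $a$, put
$$\lam^\xi_X:=(\zeta\cdot Ta)^!\cdot\xi\cdot T(a_!).$$
Then $\lam^\xi$ is a monotone lax distributive law, it induces $\xi$, and it is the largest law that does so.
\end{thm}

\begin{proof}
By Proposition \ref{top} and \eqref{toprules}, every component of $\lam^\xi$ is $\top$. The right-hand side of each of (a)--(f) is therefore of the form $\top\cdot h=\top$. So $\lam^\xi$ is a law, and it lies above all laws. It induces $\zeta_!\cdot\zeta^!\cdot\xi=\xi$.
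\end{proof}

A law is called {\em maximal} if it equals $\lam^\xi$ for some topological theory $\xi$. The bijection in Corollary 5.9 of \cite{Tholen} now takes the following form.

\begin{cor}\label{unique}
There is exactly one topological theory, and exactly one maximal law.
\end{cor}

\begin{proof}
The map $\xi=\top$ is a theory, since it makes the right-hand side of each inequality in Definition \ref{theory} equal to $\top$. Uniqueness is Proposition \ref{top}.
\end{proof}

\section{The Galois correspondence and Hofmann's theories}

The formula for $\lam^\xi$ defines a family of maps for every array-preserving $\xi$. The first part of the next Proposition is the argument that closes the proof of Theorem 5.5 in \cite{Tholen}. The second part shows that Corollary \ref{unique} is forced by the formula, however the axioms of a theory are chosen.

\begin{prop}\label{formula}
Let $\xi:T\sP\CQ_0\to\sP\CQ_0$ be any array-preserving map.
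\begin{itemize}
\item[\rm(1)] For every law $\lam$ one has $\;\xi^\lam\leq\xi\iff\lam\leq\lam^\xi$.
\item[\rm(2)] The family $\lam^\xi$ is a law only if $\xi=\top$.
\end{itemize}
\end{prop}

\begin{proof}
(1) By adjunction, $\lam\leq\lam^\xi$ means that $(\zeta\cdot Ta)_!\cdot\lam_X\leq\xi\cdot T(a_!)$ for all $(X,a)$. For $X=\CQ_0$ this reads $\xi^\lam\leq\xi$. That case implies all others, since $(\zeta\cdot Ta)_!\cdot\lam_X\leq\xi^\lam\cdot T(a_!)$ by (a).

(2) One has $\zeta_!\cdot\lam^\xi_{\CQ_0}=\xi$ and $\xi_!\cdot\lam^\xi_{\sP\CQ_0}=\theta$. Compose (d), (b) and (c), taken at $X=\CQ_0$, with $\zeta_!$. By $\zeta\cdot e_{\CQ_0}=1$ and the naturality of $\sy$ and $\sfs$, the results are the three inequalities assumed in Proposition \ref{top}.
\end{proof}

\begin{cor}
The assignments $\lam\mapsto\xi^\lam$ and $\xi\mapsto\lam^\xi$ form an adjunction between those laws whose induced map is a topological theory and the topological theories.
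\end{cor}

Corollary 5.7 of \cite{Tholen} claims this for all laws, but the restriction cannot be removed.

\begin{exmp}\label{counter}
Let $\bbT$ be the identity monad. The law $\lam=1_{\sP}$ induces $\xi=1_{\sP\CQ_0}$. This map differs from $\top$, and so is not a topological theory, as soon as some hom-set of $\CQ$ has two elements.

For the two-element chain $\CQ={\sf 2}$ the failure can be seen directly. Here $\sP$ is the power set monad, $\sP\CQ_0={\sf 2}$, and $\sfs_{\CQ_0}$ forms the join of a subset of ${\sf 2}$. The map $\theta$ sends every non-empty subset to all of $\sf 2$. Hence $\sfs_{\CQ_0}\cdot\theta(\{\bot\})=\top$, whereas $\xi\cdot\sfs_{\CQ_0}(\{\bot\})=\bot$.
\end{exmp}

\begin{rem}
(1) The gap in \cite{Tholen} is the statement, made after Definition 5.4, that every law induces a topological theory. What (c) yields is the second inequality of condition 2 with $\xi_!\cdot\lam_{\sP\CQ_0}$ in place of $\theta$. The map $\theta$ is only an upper bound of $\xi_!\cdot\lam_{\sP\CQ_0}$, and it occurs on the smaller side of the inequality.

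(2) Theorem 8.2 of \cite{Tholen} asserts in particular that, for a commutative quantale and a functor $T$ preserving weak pullbacks, every theory in the sense of Hofmann \cite{Hofmann} satisfies Definition \ref{theory}. For the identity monad, the identity map of $\sf 2$ trivially satisfies Hofmann's axioms. So Example \ref{counter} refutes this assertion as well.
\end{rem}

One might hope to recover a Galois correspondence by changing both the axioms for $\xi$ and the formula for $\lam^\xi$. In general this is impossible.

\begin{prop}\label{nogo}
Let $\CQ={\sf 2}$, and let $\bbT$ be the monad $M\times(-)$ of the multiplicative monoid $M=\{0,1\}$. Then $\lam\mapsto\xi^\lam$ has no right adjoint, whichever pointwise ordered set of maps $T\sP\CQ_0\to\sP\CQ_0$ is taken as its codomain.
\end{prop}

\begin{proof}
For $i\in M$ and $A\subseteq X$, put
$$\lam_X(i,A)=M\times A,\qquad\lam'_X(1,A)=\{1\}\times A,\qquad\lam'_X(0,A)=M\times X.$$
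Both families clearly satisfy (f). For $\lam$, conditions (a), (c), (e) are equalities, while (b) and (d) say that $(i,x)\in M\times\{x\}$ and $\{1\}\times A\subseteq M\times A$. For $\lam'$, conditions (a)--(e) are equalities at arguments all of whose $M$-coordinates are $1$; at any other argument the right-hand side is the whole set. So $\lam$ and $\lam'$ are laws.

Now let $X=\CQ_0$, a singleton. For any law $\mu$, one has $\xi^\mu(i,A)=\top$ precisely when $\mu_X(i,A)\neq\emptyset$. Thus $\xi^\lam\leq\xi^{\lam'}$ and $\xi^{\lam'}(1,\emptyset)=\bot$. A right adjoint would send $\xi^{\lam'}$ to a law $\mu$ with $\lam\leq\mu$, $\lam'\leq\mu$ and $\xi^\mu\leq\xi^{\lam'}$. From $\lam\leq\mu$ we get $(0,\emptyset)\in\mu_{\sP X}(1,\{\emptyset\})$. Condition (c) at $(1,\{\emptyset\})$ then gives
$$\mu_X(1,\emptyset)\supseteq\mu_X(0,\emptyset)\supseteq\lam'_X(0,\emptyset)\neq\emptyset.$$
Hence $\xi^\mu(1,\emptyset)=\top$, a contradiction.
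\end{proof}

\section{Largest laws for multiplicative structures}

Proposition \ref{nogo} concerns the laws $\mu$ with $\xi^\mu\leq\xi$. Among the laws with $\xi^\mu=\xi$ there often is a largest one, as we now show.

Fix a law $\lam$ whose induced map $\xi=\xi^\lam$ satisfies $\xi\cdot T\xi=\xi\cdot m_{\sP\CQ_0}$. Every $p:X\to\sP\CQ_0$ gives two further maps into $\sP\CQ_0$,
$$p^*:=\sfs_{\CQ_0}\cdot p_!:\sP X\to\sP\CQ_0,\qquad p^\sharp:=\xi\cdot Tp:TX\to\sP\CQ_0.$$
Iterated superscripts are read from left to right. Both operations are monotone in $p$, by \eqref{kleisli} and (f) respectively. Functoriality and the multiplication laws for $\sfs$ and $\xi$ give
\begin{equation}\label{rules}
(p\cdot f)^*=p^*\cdot f_!,\qquad p^{**}=p^*\cdot\sfs_X,\qquad
(p\cdot f)^\sharp=p^\sharp\cdot Tf,\qquad p^{\sharp\sharp}=p^\sharp\cdot m_X.
\end{equation}
By \eqref{kleisli}, the map $p^{\sharp*}:\sP TX\to\sP\CQ_0$ preserves suprema of presheaves with a given array. There is therefore a largest map $\kappa_X:T\sP X\to\sP TX$ with
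\begin{equation}\label{counit}
p^{\sharp*}\cdot\kappa_X\leq p^{*\sharp}\qquad\text{for all }p:X\to\sP\CQ_0.
\end{equation}
Its value at $\Fz$ is the supremum of all $\tau$ with $|\tau|=|\Fz|$ and $p^{\sharp*}(\tau)\leq p^{*\sharp}(\Fz)$ for all $p$. Consequently, for $k:Z\to\sP TX$ and $h:Z\to T\sP X$,
\begin{equation}\label{test}
k\leq\kappa_X\cdot h\iff p^{\sharp*}\cdot k\leq p^{*\sharp}\cdot h\ \text{ for all }p:X\to\sP\CQ_0.
\end{equation}

\begin{thm}\label{kantorovich}
If $\xi$ is induced by a law and $\xi\cdot T\xi=\xi\cdot m_{\sP\CQ_0}$, then $\kappa$ is the largest law inducing $\xi$.
\end{thm}

\begin{proof}
Let $\mu$ be any law inducing $\xi$. By the naturality of $\sfs$, then (a), then (c),
\begin{align*}
p^{\sharp*}\cdot\mu_X&=\zeta_!\cdot\sfs_{T\CQ_0}\cdot(\mu_{\CQ_0})_!\cdot(Tp)_!\cdot\mu_X\\
&\leq\zeta_!\cdot\sfs_{T\CQ_0}\cdot(\mu_{\CQ_0})_!\cdot\mu_{\sP\CQ_0}\cdot T(p_!)
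\leq\xi\cdot T\sfs_{\CQ_0}\cdot T(p_!)=p^{*\sharp}.
\end{align*}
Hence $\mu\leq\kappa$. In particular $\lam\leq\kappa$, so $\kappa$ satisfies (b) and (d), and $\xi\leq\zeta_!\cdot\kappa_{\CQ_0}$. For the reverse inequality take $p=\sy_{\CQ_0}$, so that $p^{*\sharp}=\xi$. Condition (b) for $\lam$ gives $p^\sharp\geq\sy_{\CQ_0}\cdot\zeta$, whence $p^{\sharp*}\geq\zeta_!$. Now \eqref{counit} gives $\zeta_!\cdot\kappa_{\CQ_0}\leq\xi$.

The remaining conditions follow by \eqref{test} from these consequences of \eqref{rules} and \eqref{counit}:
\begin{align*}
\text{(a)}\quad&p^{\sharp*}\cdot(Tf)_!\cdot\kappa_X=(p\cdot f)^{\sharp*}\cdot\kappa_X\leq(p\cdot f)^{*\sharp}=p^{*\sharp}\cdot T(f_!);\\
\text{(c)}\quad&p^{\sharp*}\cdot\sfs_{TX}\cdot(\kappa_X)_!\cdot\kappa_{\sP X}=(p^{\sharp*}\cdot\kappa_X)^*\cdot\kappa_{\sP X}\leq p^{*\sharp*}\cdot\kappa_{\sP X}\leq p^{**\sharp}=p^{*\sharp}\cdot T\sfs_X;\\
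\text{(e)}\quad&p^{\sharp*}\cdot(m_X)_!\cdot\kappa_{TX}\cdot T\kappa_X=p^{\sharp\sharp*}\cdot\kappa_{TX}\cdot T\kappa_X\leq p^{\sharp*\sharp}\cdot T\kappa_X\\
&\hspace{12em}=(p^{\sharp*}\cdot\kappa_X)^\sharp\leq p^{*\sharp\sharp}=p^{*\sharp}\cdot m_{\sP X};\\
\text{(f)}\quad&p^{\sharp*}\cdot\kappa_X\cdot Tg\leq(p^*\cdot g)^\sharp\leq(p^*\cdot g')^\sharp=p^{*\sharp}\cdot Tg'.\qedhere
\end{align*}
\end{proof}

We leave open whether a largest law exists without the hypothesis $\xi\cdot T\xi=\xi\cdot m_{\sP\CQ_0}$.

\begin{exmp}
\begin{itemize}
\item[(1)] For $\xi=\top$, the law $\kappa$ is that of Theorem \ref{main}.
\item[(2)] For the identity monad and $\xi=1_{\sP\CQ_0}$ one obtains $\kappa=1_{\sP}$. Indeed, if $p$ sends $x$ to $\sy_{\CQ_0}(|x|)$ and all other points to least presheaves, then $(p^*\sigma)_{|x|}=\sigma_x$, so \eqref{counit} forces $\kappa_X\leq1_{\sP X}$.
\item[(3)] Let $\CQ={\sf 2}$, and let $\bbT$ be the ultrafilter monad. The law corresponding to Barr's extension \cite{Barr}, whose lax algebras are the topological spaces, is given by
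$$\Fx\in\beta_X(\Fz)\iff\{B\subseteq X\mid A\cap B\neq\emptyset\}\in\Fz\ \text{ for all }A\in\Fx.$$
It induces the canonical bijection $T{\sf 2}\to{\sf 2}$, which is a $\bbT$-algebra structure. Reading the maps $p:X\to{\sf 2}$ as subsets $A\subseteq X$, one sees that this formula is the definition of $\kappa$. So $\beta$ is the largest law inducing that bijection.
\end{itemize}
\end{exmp}

\end{document}
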